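\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\pQ}{{}^{p}\mathbb{Q}^{H}}
\newcommand{\sRes}{\mathrm{sRes}}
\newcommand{\DsRes}{\mathbb{D}\mathrm{sRes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\MHM}{MHM}

\begin{document}
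\title{Contiguity, GKZ-systems and Mixed Hodge Modules:\\ a Short Proof of Reichelt's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Reichelt's theorem that homogeneous GKZ-systems with suitable integer parameter underlie mixed Hodge modules, which are tied to the Gau\ss-Manin systems of a family of Laurent polynomials by two four-term exact sequences. The proof rests on one contiguity lemma and a computation in one variable. It covers both of Reichelt's parameter ranges, produces the same Hodge structures, and yields quasi-unipotent local monodromy for rational parameters.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification.} 14D07, 14F10, 32S35, 33C70.\\
Keywords: Gau\ss-Manin system, hypergeometric $\cD$-module, contiguity, mixed Hodge module.}}

\section*{Introduction}

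A GKZ-system is a holonomic $\cD$-module $M_A^\beta$ attached to an integer matrix $A$ and a complex vector $\beta$. For homogeneous $A$ and non-resonant $\beta$, Gelfand, Kapranov and Zelevinsky \cite{GKZ} solved it by Euler integrals. Integer parameters are resonant. They appear in the work of Batyrev \cite{Bat} and Stienstra \cite{Sti} on hypersurfaces in tori, where the smooth part of a GKZ-system turns out to be a bundle of relative cohomology groups.

Reichelt \cite{Rei} extended this picture across the singular locus. He proved that a homogeneous system with integer parameter underlies a mixed Hodge module as soon as $\beta$ avoids one of two explicit sets, $\sRes(A)$ or $\DsRes(A)$. Up to constant Hodge modules, such a system agrees with the Gau\ss-Manin system, respectively the proper Gau\ss-Manin system, of a family of Laurent polynomials. His proof starts from the theorem of Schulze and Walther \cite{SW} on the Fourier-Laplace transform of $M_A^\beta$, which depends on Euler-Koszul homology \cite{MMW}. It then passes to Radon transforms by a theorem of D'Agnolo and Eastwood \cite{DE}. The second parameter range needs in addition Walther's duality theorem \cite{Wal}, Mutsumi Saito's classification of GKZ-systems \cite{SaMu} and Brylinski's theory of monodromic modules \cite{Bry}.

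Parts of this argument have since been replaced. Reichelt and Walther \cite{RW} combine \cite{SW} with a Fourier transformation of monodromic Hodge modules, and Dirks \cite{Dir} shows that this gives Reichelt's structure up to a Tate twist. Steiner \cite{Ste} describes the Fourier-Laplace transform for both ranges, and for further parameters, using Euler-Koszul complexes and local cohomology. The geometric applications in \cite{LZ} and \cite{Neg} take the results of \cite{SW} and \cite{Rei} as their input.

The proof given here needs none of these theorems. Apart from the general formalism of $\cD$-modules and mixed Hodge modules, it quotes only the holonomicity of $M_A^\beta$. Let $\eps$ be the sum of the columns of $A$ and let $\delta=\p_1\cdots\p_n$. Right multiplication by $\delta$ gives a chain of morphisms
\[
\cdots\longrightarrow M_A^{\beta-\eps}\longrightarrow M_A^{\beta}\longrightarrow M_A^{\beta+\eps}\longrightarrow\cdots,
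\]
whose direct limit is the localization $L_A^\beta=M_A^\beta[\delta^{-1}]$. In the first parameter range $M_A^\beta$ is already equal to this limit. In the second range all arrows to the left of $M_A^\beta$ are isomorphisms. By clearing denominators one then sees that $M_A^\beta$ has the universal property dual to that of a localization, so it is the holonomic dual of $L_A^{-\beta}$. It remains to realize $L_A^\beta$ geometrically. This reduces to the matrix $A=(1)$ once the Laurent polynomial itself is used as a coordinate.

We claim novelty only for the proof, and several of its ingredients are known. The contiguity lemma belongs to the theory of $b$-ideals \cite{SST}, \cite[Section 4]{SaMu}; we prove the small part that is needed. The direct limit appears in \cite{Wal}, \cite{SW} and \cite{Fu}. Our use of the left half of the chain, which we have not seen elsewhere for GKZ-systems, is modelled on Deligne's description of extension by zero as a pro-object \cite{Del}. The auxiliary variable of Section \ref{sec:laurent} is Dwork's (see \cite{Bat}, \cite{Sti}, \cite{DMSS}), and twisted de Rham descriptions of GKZ-systems are found in \cite{AS} and \cite{Fu}.

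The first section expresses the GKZ-systems in both ranges through $L_A^\beta$. The second section derives the two exact sequences of \cite[Theorem 2.1, Corollary 2.3]{Rei}. The last section lifts them to mixed Hodge modules and deduces the Hodge structure and the quasi-unipotence; these are \cite[Propositions 3.3, 3.4, Theorems 3.5, 3.6]{Rei}.

\section{GKZ-systems and their Localizations}\label{sec:gkz}

In this section we show that the GKZ-systems in question are either localized or dual to localized ones.

Our reference for algebraic $\cD$-modules is \cite{HTT}. We write $\DD$ for holonomic duality, $f_+$ for the direct image and $f_\dag=\DD f_+\DD$. These functors preserve regular holonomicity. On an affine variety we identify a $\cD$-module with its global sections.

Let $A$ be an integer $d\times n$ matrix whose columns $a_1,\dots,a_n$ generate $\Z^d$. In this section $A$ is \emph{homogeneous}: some linear form $h:\Z^d\to\Z$ takes the value $1$ on every column. Let $D=\C[\lambda_1,\dots,\lambda_n]\langle\p_1,\dots,\p_n\rangle$ be the Weyl algebra. Let $I_A\subset\C[\p]$ be the ideal generated by the binomials $\p^u-\p^v$ with $Au=Av$, so that $\C[\p]/I_A=\C[\N A]$. Put $E_k=\sum_i a_{ki}\lambda_i\p_i$ and $E=(E_1,\dots,E_d)$. Then
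\begin{equation}\label{eq:comm}
\p^uE=(E+Au)\,\p^u .
\end{equation}
As above, $\delta=\p_1\cdots\p_n$ and $\eps=a_1+\dots+a_n$.

\begin{defn}
The GKZ-system with parameter $\beta\in\C^d$ is
\[
M^\beta=M_A^\beta:=D/D(I_A,E-\beta).
\]
Let $Z_j\subset\C^d$ be the Zariski closure of $\N A\setminus(a_j+\N A)$, that is, the set of quasi-degrees of $\C[\N A]/(\p_j)$. Following \cite{SW} and \cite{Rei} we put\footnote{Two signs in the preprint version of \cite{Rei} need care. Definition 1.7 there has a minus sign in front of the quasi-degrees, but the examples and proofs use the set defined here. In Section 3 there, the parameters of the second exact sequence carry a minus sign; we follow Theorems 2.1 and 3.5, where they do not.}
\[
\sRes(A):=\bigcup_{j=1}^n\,\bigcup_{k\geq1}\,(Z_j-ka_j),\qquad
\DsRes(A):=\bigcup_{\tau}\big((\Z^d\cap\R_+A)+\C\tau\big),
\]
where $\tau$ runs through the proper faces of the cone $\R_+A$.
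\end{defn}

The module $M^\beta$ is holonomic for every $\beta$ \cite[Theorem 3.9]{Ado}.

For a facet $\sigma$ of $\R_+A$ let $\ell_\sigma$ be the primitive integral linear form which vanishes on $\sigma$ and is non-negative on the cone. A lattice point with $\ell_\sigma\geq0$ can be moved into the cone by adding a large multiple of the sum of the columns in $\sigma$. Hence
\begin{equation}\label{eq:dsres}
\DsRes(A)=\{\beta\mid \ell_\sigma(\beta)\in\N\text{ for some facet }\sigma\}.
\end{equation}

\begin{lem}\label{lem:cone}
Let $\beta\in\C^d$.
\begin{enumerate}
\item For $k\gg0$ we have $\beta+k\eps\notin\sRes(A)$ and $\beta-k\eps\notin\DsRes(A)$.
\item If $\beta\notin\DsRes(A)$, then $\beta-\N A$ meets none of the sets $Z_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Every lattice point of $\R_+A$ is the sum of an element of $\N A$ and one of the finitely many lattice points of $\sum_i[0,1]a_i$. The latter are integer combinations of the columns, so $r\eps+(\Z^d\cap\R_+A)\subset\N A$ for some $r\in\N$. If $\alpha\in\N A\setminus(a_j+\N A)$, it follows that $\alpha-a_j-r\eps$ lies outside the cone. Therefore $Z_j$ is contained in the union of the finitely many hyperplanes
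\begin{equation}\label{eq:hyp}
\ell_\sigma=m,\qquad m\in\N,\quad m<\ell_\sigma(a_j+r\eps).
\end{equation}
Both claims follow from this and \eqref{eq:dsres}, since $\ell_\sigma(\N A)\subset\N$ and $\ell_\sigma(\eps)>0$.
\end{proof}

By \eqref{eq:comm}, right multiplication by $\p_j$ defines a morphism $M^{\beta-a_j}\to M^\beta$, called a contiguity map.

\begin{lem}\label{lem:cont}
If $\beta\notin Z_j$, the contiguity map $M^{\beta-a_j}\to M^\beta$ is an isomorphism.
\end{lem}

\begin{proof}
Choose $b\in\C[s_1,\dots,s_d]$ vanishing on $Z_j$ with $b(\beta)\neq0$. With $\theta_i=\lambda_i\p_i$ we have $\lambda^u\p^u=\prod_i\theta_i(\theta_i-1)\cdots(\theta_i-u_i+1)$. So Newton's interpolation formula gives
\[
b(E)=b(A\theta)=\sum_{u\in\N^n}c_u\lambda^u\p^u,
\]
where $c_u$ is a linear combination of the values $b(Av)$ with $v\in\N^n$, $v\leq u$. If $c_u\neq0$, one of these $Av$ lies in $a_j+\N A$. Then so does $Au$, and $\p^u\in\C[\p]\p_j+I_A$. Thus
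\begin{equation}\label{eq:b}
b(E)\in D\p_j+DI_A .
\end{equation}
Let $\rho$ be right multiplication by $\p_j$ on $D/DI_A=\C[\lambda]\otimes\C[\N A]$. It is injective because $\C[\N A]$ is a domain. Let $s$ act by right multiplication with $E+a_j$ on its source and with $E$ on its target. By \eqref{eq:comm} these actions are well defined and $\rho$ is $\C[s]$-linear. By \eqref{eq:b} its cokernel is killed by $b(s)$. So $\rho$ becomes an isomorphism after inverting $b(s)$, and hence after tensoring with $\C[s]/(s-\beta)$. The resulting map is the contiguity map.
\end{proof}

Let $D'=\C[\lambda]\langle\p_1^{\pm1},\dots,\p_n^{\pm1}\rangle$ be the Ore localization of $D$ at the powers of $\delta$. For a $D$-module $N$ we write $N'=D'\otimes_DN=N[\delta^{-1}]$, and we set
\[
L^\beta=L_A^\beta:=(M_A^\beta)'=D'/D'(I_A,E-\beta).
\]
Right multiplication by $\p^u$, $u\in\Z^n$, shows that up to isomorphism $L^\beta$ depends only on $\beta$ modulo $\Z^d$.

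The ring $D'$ is the ring of differential operators on a torus with coordinates $\p_i$. For $R=D$ and for $R=D'$, a finitely generated $R$-module $N$ is holonomic if and only if $\Ext^i_R(N,R)=0$ for $i\neq n$. Its dual is $\Ext^n_R(N,R)$, turned into a left module by the transposition $\lambda_i\mapsto\lambda_i$, $\p_i\mapsto-\p_i$. This is an involutive anti-equivalence of the category of holonomic modules. We write it as $\DD$ for $D$ and as $\DD'$ for $D'$. Since $D'$ is flat over $D$ on both sides, localization preserves holonomicity and $(\DD N)'=\DD'N'$.

\begin{lem}\label{lem:torus}
Let $\beta\in\C^d$.
\begin{enumerate}
\item The right multiplications by $E_1-\beta_1,\dots,E_d-\beta_d$ form a regular sequence on $D'/D'I_A$.
\item $\DD'L^\beta\simeq L^{-\beta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Z A=\Z^d$, the matrix $A$ consists of the first $d$ rows of some $G=(g_{ki})\in GL_n(\Z)$. For $k=1,\dots,n$ let $u_k$ be the $k$-th column of $G^{-1}$, and put $x_k=\p^{u_k}$ and $E_k=\sum_ig_{ki}\lambda_i\p_i$. Then $x_kE_k=(E_k+1)x_k$, and $x_k$ commutes with $E_l$ for $l\neq k$. So $D'$ is the tensor product over $\C$ of the domains $R_k=\C\langle x_k^{\pm1},E_k\rangle$. Put
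\[
r_k=E_k-\beta_k\quad(k\leq d),\qquad r_k=x_k-1\quad(k>d).
\]
The vectors $u_{d+1},\dots,u_n$ are a basis of $\ker A$, so $r_{d+1},\dots,r_n$ generate $D'I_A$. As the $r_k$ are non-zero elements of different tensor factors, the first claim follows.

For the same reason the tensor product of the complexes $R_k\xrightarrow{\,\cdot r_k\,}R_k$ is a free resolution of $L^\beta$, so that $\Ext^n_{D'}(L^\beta,D')=D'/\sum_kr_kD'$. Transposition sends $E_k$ to $-E_k-\eps_k$ for $k\leq d$. It fixes $x_k$ for $k>d$, because the entries of $u_k$ add up to $h(Au_k)=0$. Hence $\DD'L^\beta=L^{-\beta-\eps}\simeq L^{-\beta}$.
\end{proof}

The first part of the next theorem is due to Schulze and Walther \cite{SW}. For rational $\beta$ the second part is equivalent to \cite[Proposition 1.12]{Rei}; see also \cite{Ste}.

\begin{thm}\label{thm:loc}
Let $\beta\in\C^d$. The module $L^\beta$ is holonomic over $D$, and the following holds.
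\begin{enumerate}
\item If $\beta\notin\sRes(A)$, then $M^\beta\simeq L^\beta$.
\item If $\beta\notin\DsRes(A)$, then $M^\beta\simeq\DD L^{-\beta}$.
\end{enumerate}
\end{thm}

\begin{proof}
1. The ring $D[\p_j^{-1}]$ is the increasing union of the free $D$-modules $D\p_j^{-k}$, and $\p_j^{-k}(E-\beta)=(E-\beta-ka_j)\p_j^{-k}$. Hence $M^\beta[\p_j^{-1}]$ is the direct limit of the contiguity maps
\[
M^\beta\longrightarrow M^{\beta+a_j}\longrightarrow M^{\beta+2a_j}\longrightarrow\cdots .
\]
For $\beta\notin\sRes(A)$ these are isomorphisms by Lemma \ref{lem:cont}. So every $\p_j$ acts bijectively on $M^\beta$, which means $M^\beta=L^\beta$. For arbitrary $\beta$, Lemma \ref{lem:cone}(1) now gives $L^\beta\simeq M^{\beta+k\eps}$ for $k\gg0$, and this module is holonomic.

2. For a $D$-module $N$ put
\[
\Sol_\beta(N):=\Hom_D(M^\beta,N)=\{v\in N\mid I_Av=0,\ (E-\beta)v=0\}.
\]
Let $\beta\notin\DsRes(A)$. By Lemmas \ref{lem:cone}(2) and \ref{lem:cont}, the map
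\begin{equation}\label{eq:sol}
\delta^k:\Sol_\beta(N)\longrightarrow\Sol_{\beta-k\eps}(N)
\end{equation}
is bijective for every $k\geq0$. We claim that $\Sol_\beta(N)\to\Sol_\beta(N')$ is bijective as well.

An element of the kernel is killed by a power of $\delta$, so it is zero by \eqref{eq:sol}. Now let $w\in\Sol_\beta(N')$. For some $k$ the element $\delta^kw$ is the image of some $v\in N$. The finitely many equations defining $\Sol_{\beta-k\eps}$ hold for $v$ up to terms killed by some power $\delta^m$. By \eqref{eq:comm} we get $\delta^mv\in\Sol_{\beta-(k+m)\eps}(N)$. By \eqref{eq:sol} we can write $\delta^mv=\delta^{k+m}v_0$ with $v_0\in\Sol_\beta(N)$. Since $\delta$ is invertible on $N'$, the image of $v_0$ is $w$. This proves the claim.

For holonomic $N$ we obtain natural isomorphisms
\begin{align*}
\Hom_D(M^\beta,N)&\simeq\Hom_{D'}(L^\beta,N')\simeq\Hom_{D'}((\DD N)',L^{-\beta})\\
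&\simeq\Hom_D(\DD N,L^{-\beta})\simeq\Hom_D(\DD L^{-\beta},N).
\end{align*}
The first is the claim, the second is $\DD'$ together with Lemma \ref{lem:torus}(2), the third is the universal property of localization, and the last is $\DD$. Both $M^\beta$ and $\DD L^{-\beta}$ are holonomic, so they are isomorphic by Yoneda's lemma.
\end{proof}

\begin{rem}\label{rem:sat}
If $\N A=\Z^d\cap\R_+A$, then $\Z^d\setminus\sRes(A)=\N A$, as in \cite[Lemma 1.11]{Rei}. Indeed, we may take $r=0$ in \eqref{eq:hyp}, so some $\ell_\sigma$ is negative at each point of $\sRes(A)$. Conversely, let $\beta\in\Z^d$ with $\ell_\sigma(\beta)<0$. Choose $a_j\notin\sigma$ and $k\geq1$ such that $m=\ell_\sigma(\beta+ka_j)$ satisfies $0\leq m<\ell_\sigma(a_j)$. The points of $\N A$ on the hyperplane $\ell_\sigma=m$ are Zariski dense in it and lie outside $a_j+\N A$. Hence $\beta+ka_j\in Z_j$.
\end{rem}

\section{Laurent Polynomials and Gau\ss-Manin Systems}\label{sec:laurent}

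In this section we identify the localized systems with the cohomology of a torus relative to a family of hypersurfaces. The first of Reichelt's sequences then becomes the long exact sequence of this pair, and the second is its dual.

Let $B$ be an integer $d\times n$ matrix of rank $d$ with columns $b_1,\dots,b_n$; we allow $d=0$ and $n=0$. Fix a factorization
\[
B=C\cdot\mathrm{diag}(e_1,\dots,e_d)\cdot A
\]
with $C\in GL_d(\Z)$, positive integers $e_k$, and an integer matrix $A$ with $\Z A=\Z^d$. The Smith normal form provides one. The matrix $A$ need not be homogeneous. We apply Section \ref{sec:gkz} to its homogenization $\tA$, which has the columns $(1,0),(1,a_1),\dots,(1,a_n)\in\Z^{d+1}$; its rows and columns are numbered from $0$. Put $S=(\C^*)^d$, $W=\C^n$ and $V=\C_{\lambda_0}\times W$, and consider the family of Laurent polynomials
\[
\varphi_B:S\times W\longrightarrow V,\qquad
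(y,\lambda_1,\dots,\lambda_n)\mapsto\Big(-\sum_{i=1}^n\lambda_iy^{b_i},\lambda_1,\dots,\lambda_n\Big).
\]
Finally let $\Lambda=\Z\times\frac1{e_1}\Z\times\dots\times\frac1{e_d}\Z$.

\begin{thm}[Reichelt]\label{thm:seq}
Let $I\subset\Lambda\setminus\sRes(\tA)$ and $I'\subset\Lambda\setminus\DsRes(\tA)$ be any systems of representatives of $\Lambda/\Z^{d+1}$. There are exact sequences of regular holonomic $\cD_V$-modules
\begin{align*}
&0\to H^{d-1}(S,\C)\otimes\cO_V\to\cH^0(\varphi_{B+}\cO_{S\times W})\to\bigoplus_{\gamma\in I}M^\gamma_{\tA}\to H^d(S,\C)\otimes\cO_V\to0,\\
&0\to H_d(S,\C)\otimes\cO_V\to\bigoplus_{\gamma\in I'}M^\gamma_{\tA}\to\cH^0(\varphi_{B\dag}\cO_{S\times W})\to H_{d-1}(S,\C)\otimes\cO_V\to0.
\end{align*}
\end{thm}

Such systems of representatives exist by Lemma \ref{lem:cone}(1). If $\Z B=\Z^d$ we may take $A=B$. Each sum then has a single term, whose parameter is an arbitrary integer vector outside $\sRes(\tA)$, respectively $\DsRes(\tA)$.

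Replacing $B$ by $C^{-1}B$ changes $\varphi_B$ by an automorphism of $S$, so we assume that $b_{ki}=e_ka_{ki}$. We also put $b_0=0$ and $e_0=1$. Let $X=S\times V$ with the projection $p:X\to V$ and the function
\[
F=\lambda_0+\sum_{i=1}^n\lambda_iy^{b_i}.
\]
Using $F$ as a coordinate in place of $\lambda_0$ gives an isomorphism
\begin{equation}\label{eq:coord}
X\simeq S\times W\times\C .
\end{equation}
Let $\iota:\Gamma\to X$ be the inclusion of the hypersurface $F=0$, and $j:U\to X$ that of its complement. Then $\Gamma\simeq S\times W$ and $p\circ\iota=\varphi_B$.

We introduce one more variable $y_0$. Let $P=\C[\lambda_0,\dots,\lambda_n,y_0^{\pm1},\dots,y_d^{\pm1}]$ be the $\cD$-module on $\C^*\times X$ on which a vector field $\xi$ acts by
\[
f\longmapsto\xi(f)+\xi(y_0F)f .
\]
Write $\nabla_k$ for the action of $y_k\p_{y_k}$, $k=0,\dots,d$. These operators commute with each other and with $\cD_V$, and $\nabla_0$ commutes with $\cD_X$.

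\begin{lem}\label{lem:P}
Let $J$ be a system of representatives of $\Lambda/\Z^{d+1}$. There is an isomorphism of $\cD_V$-modules $P\simeq\bigoplus_{\gamma\in J}D'/D'I_{\tA}$ under which $\nabla_k$ acts on the summand with index $\gamma$ as right multiplication by $e_k(E_k-\gamma_k)$.
\end{lem}

\begin{proof}
We map the summand $D'/D'I_{\tA}=\C[\lambda]\otimes\C[\Z^{d+1}]$ with index $\gamma$ to $P$ by
\[
\lambda^u\p^v\longmapsto\lambda^u\prod_{k=0}^dy_k^{\,e_k((\tA v)_k-\gamma_k)}\qquad(u\in\N^{n+1},\ v\in\Z^{n+1}).
\]
Together these maps give a bijection of monomial bases. Raising $v_i$ by one multiplies the image by $y_0y^{b_i}$. So left multiplication by $\p_i$ becomes $\p/\p\lambda_i+y_0y^{b_i}$, which is its action on $P$. By \eqref{eq:comm},
\[
\lambda^u\p^v\cdot e_k(E_k-\gamma_k)=\lambda^u\Big(e_k\big((\tA v)_k-\gamma_k\big)+\sum_{i=0}^ne_k\widetilde a_{ki}\lambda_i\p_i\Big)\p^v .
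\]
If $f$ is the image of $\lambda^u\p^v$, the two terms on the right are mapped to $y_k\p_{y_k}(f)$ and $y_k\p_{y_k}(y_0F)f$. Their sum is $\nabla_kf$.
\end{proof}

For $c\in\C$ let $\cO_UF^c$ be the connection of rank one generated by the symbol $F^c$. Theorem \ref{thm:seq} needs only $c=0$; the other values will be used for the monodromy.

\begin{prop}\label{prop:rel}
For $c\in\C$ the complex $p_+j_\dag(\cO_UF^c)$ has cohomology only in degree zero, and
\[
\cH^0\big(p_+j_\dag(\cO_UF^c)\big)\simeq\bigoplus_{\gamma\in\Lambda/\Z^{d+1}}L_{\tA}^{\gamma+(c,0,\dots,0)} .
\]
\end{prop}

\begin{proof}
Both sides depend only on $c$ modulo $\Z$, so we may assume $\operatorname{Re}c\geq0$. We first show that
\begin{equation}\label{eq:dwork}
j_\dag(\cO_UF^c)\simeq P/(\nabla_0-c)P
\end{equation}
as $\cD_X$-modules. In the coordinates \eqref{eq:coord} both sides are external products of $\cO_{S\times W}$ with the corresponding modules on the last factor. So it suffices to treat the case $d=n=0$, where $X=\C$ has the coordinate $z=F$ and $\tA=(1)$. Here $\sRes(\tA)=\{-1,-2,\dots\}$. Lemma \ref{lem:P} and Theorem \ref{thm:loc}(1) give
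\[
P/(\nabla_0-c)P\simeq L^c_{(1)}\simeq D/D(z\p_z-c).
\]
The dual of this module is $D/D(z\p_z+c+1)$. We map it to $\C[z^{\pm1}]z^{-c}=j_+\DD(\cO_Uz^c)$ by $1\mapsto z^{-c-1}$. This is an isomorphism, since the spanning set $\{z^k,\p_z^{k+1}\mid k\geq0\}$ goes to a basis. Dualizing again gives \eqref{eq:dwork}.

For a $\cD_X$-module $N$, the direct image $p_+N$ is the relative de Rham complex \cite[Proposition 1.5.28]{HTT}. In the basis $dy_k/y_k$ this is the Koszul complex of $y_1\p_{y_1},\dots,y_d\p_{y_d}$ on $N$, placed in degrees $-d,\dots,0$. Thus $p_+j_\dag(\cO_UF^c)$ is the Koszul complex of $\nabla_1,\dots,\nabla_d$ on $P/(\nabla_0-c)P$. By Lemmas \ref{lem:P} and \ref{lem:torus}(1) the sequence $\nabla_0-c,\nabla_1,\dots,\nabla_d$ is regular on $P$, and its quotient is the stated direct sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
The dual of $0\to\cO_X\to j_+\cO_U\to\iota_+\cO_\Gamma\to0$ is the exact sequence of regular holonomic modules
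\begin{equation}\label{eq:pair}
0\longrightarrow\iota_+\cO_\Gamma\longrightarrow j_\dag\cO_U\longrightarrow\cO_X\longrightarrow0 .
\end{equation}
We apply $p_+$. The complex $p_+\iota_+\cO_\Gamma=\varphi_{B+}\cO_{S\times W}$ lives in degrees $\leq0$, and $\cH^k(p_+\cO_X)=H^{d+k}(S,\C)\otimes\cO_V$. By Proposition \ref{prop:rel} the long exact sequence ends with
\[
0\to H^{d-1}(S,\C)\otimes\cO_V\to\cH^0(\varphi_{B+}\cO_{S\times W})\to\!\bigoplus_{\gamma\in\Lambda/\Z^{d+1}}\!\!L^\gamma_{\tA}\to H^d(S,\C)\otimes\cO_V\to0 .
\]
Choosing the representatives $I$ and using Theorem \ref{thm:loc}(1) gives the first sequence. Choosing the representatives $-I'$, applying $\DD$ and using Theorem \ref{thm:loc}(2) gives the second.
\end{proof}

\section{Mixed Hodge Modules and Monodromy}\label{sec:mhm}

In this section we read the preceding construction in the category of mixed Hodge modules. Only direct images and duality are involved, so no further computation is needed.

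We use the following facts from \cite[Section 4]{SaMo}. For a smooth variety $Y$ the abelian category $\MHM(Y)$ has a faithful exact functor to regular holonomic $\cD_Y$-modules. Its derived category has functors $f_*,f_!,\DD$ lifting $f_+,f_\dag,\DD$, and inverse images with the usual localization triangles and base change. The constant object $\pQ_Y:=\Q^H_Y[\dim Y]$ lifts $\cO_Y$. Moreover, the perverse sheaf underlying a mixed Hodge module has quasi-unipotent local monodromy in the sense of \cite{Kas}, because its cohomology sheaves underlie admissible variations of mixed Hodge structures on the strata of a suitable stratification.

\begin{prop}\label{prop:mhm}
With the notation of Section \ref{sec:laurent} put $\mathcal M_B:=\cH^0(p_*j_!\,\pQ_U)$. There are exact sequences in $\MHM(V)$
{\small
\begin{align*}
&0\to H^{d-1}(S,\Q)\otimes\pQ_V\to\cH^0(\varphi_{B*}\,\pQ_{S\times W})\to\mathcal M_B\to H^d(S,\Q)\otimes\pQ_V\to0,\\
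&0\to H_d(S,\Q)\otimes\DD\,\pQ_V\to\DD\mathcal M_B\to\cH^0(\varphi_{B!}\DD\,\pQ_{S\times W})\to H_{d-1}(S,\Q)\otimes\DD\,\pQ_V\to0,
\end{align*}}%
which lift those of Theorem \ref{thm:seq}. In particular $\mathcal M_B$ lifts $\bigoplus_{\gamma\in I}M^\gamma_{\tA}$ and $\DD\mathcal M_B$ lifts $\bigoplus_{\gamma\in I'}M^\gamma_{\tA}$.
\end{prop}

\begin{proof}
After shifting by $\dim X$ and rotating, the localization triangle
\begin{equation}\label{eq:tri}
j_!\Q^H_U\longrightarrow\Q^H_X\longrightarrow\iota_*\Q^H_\Gamma\overset{+1}{\longrightarrow}
\end{equation}
lifts \eqref{eq:pair}. Apply $p_*$ and take cohomology. Base change gives $\cH^k(p_*\,\pQ_X)=H^{d+k}(S,\Q)\otimes\pQ_V$. The two terms adjacent to the first sequence vanish because their $\cD$-modules do. The second sequence is the dual of the first.
\end{proof}

\begin{rem}
These are the same Hodge modules and sequences as in \cite[Definition 3.2, Proposition 3.3]{Rei}. To see this, let $g:S\to\mathbb P^n$ be the map $y\mapsto(1:y^{b_1}:\dots:y^{b_n})$. Let $\pi_1,\pi_2$ be the projections of $\mathbb P^n\times V$, and let $\kappa:Z\to\mathbb P^n\times V$ be the inclusion of the incidence hypersurface. Reichelt obtains his first sequence by applying $\pi_{2*}$ to the localization triangle of $\pi_1^*g_*\Q^H_S$ with respect to $Z$, and his second by duality.

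Put $\bar g=g\times\mathrm{id}_V$, so that $\bar g^{-1}(Z)=\Gamma$ and $\pi_2\circ\bar g=p$. Both $\pi_1$ and $\pi_1\circ\kappa$ are smooth. Base change therefore gives $\pi_1^*g_*\Q^H_S\simeq\bar g_*\Q^H_X$ and shows that $\kappa^*\bar g_*\Q^H_X\to(\bar g|_\Gamma)_*\Q^H_\Gamma$ is an isomorphism. Hence $\bar g_*$ carries \eqref{eq:tri} to that localization triangle, and the two constructions agree.
\end{rem}

\begin{thm}[Reichelt]\label{thm:main}
Let $A$ be a homogeneous integer $d\times n$ matrix with $\Z A=\Z^d$. Let $\beta\in\Q^d$ satisfy $\beta\notin\sRes(A)$ or $\beta\notin\DsRes(A)$.
\begin{enumerate}
\item If $\beta\in\Z^d$, then $M_A^\beta$ underlies a mixed Hodge module.
\item In general $M_A^\beta$ is a direct summand of the $\cD$-module underlying a mixed Hodge module. In particular its perverse sheaf has quasi-unipotent local monodromy.
\end{enumerate}
\end{thm}

\begin{proof}
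By Theorem \ref{thm:loc}, $M_A^\beta$ is isomorphic to $L_A^\beta$ or to $\DD L_A^{-\beta}$. Duality lifts to mixed Hodge modules, and quasi-unipotence passes to direct summands. So it suffices to show that $L_A^\beta$ underlies a mixed Hodge module for every $\beta\in\Z^d$, and is a direct summand of such a $\cD$-module for every $\beta\in\Q^d$.

A change of basis of $\Z^d$, applied to both $A$ and $\beta$, does not alter $L_A^\beta$. Since $\Z^d=\Z a_1\oplus\ker h$, we may thus assume that $A$ is the homogenization of a $(d-1)\times(n-1)$ matrix $A_0$ with $\Z A_0=\Z^{d-1}$. Choose an integer $m\geq1$ with $m\beta\in\Z^d$, and apply Section \ref{sec:laurent} to $B=mA_0$.

If $\beta\in\Z^d$, take $m=1$. By Proposition \ref{prop:rel}, $L_A^\beta$ is then the $\cD$-module underlying $\mathcal M_B$.

In general let $c$ be the first coordinate of $\beta$. By Proposition \ref{prop:rel}, $L_A^\beta$ is a direct summand of $\cH^0(p_+j_\dag(\cO_UF^c))$. Let $q:\widehat U\to U$ be the finite \'etale covering obtained by adjoining an $m$-th root of $F$. Then $\cO_UF^c$ is a direct summand of $q_+\cO_{\widehat U}=\bigoplus_{k=0}^{m-1}\cO_UF^{k/m}$. Hence $L_A^\beta$ is a direct summand of the $\cD$-module underlying $\cH^0(p_*j_!q_*\,\pQ_{\widehat U})$.
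\end{proof}

\end{document}
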